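\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\title{A short proof of the dimensional colorful Helly theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rao's dimensional version of the Kim--Lew theorem for convex sets, in its full range of parameters. This includes the dimensional colorful Helly theorem. The proof runs the classical extremal argument for the colorful Helly theorem once, comparing points lexicographically by the absolute values of suitably chosen coordinates. It uses no minimal polytope, no induction on the dimension, and no topology. The only result quoted is Helly's theorem.
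\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $d\geq0$ be an integer. Helly's theorem~\cite{Hel23} states that if finitely many convex sets in $\R^d$ have no common point, then some $d+1$ or fewer of them have no common point. Its colorful version is due to Lov\'asz; see~\cite{Bar82}. Below, families are finite and may contain repeated sets. A family is \emph{$r$-colored} if it is partitioned into $r$ nonempty color classes, $\cC=\cC_1\sqcup\dots\sqcup\cC_r$.

\begin{theorem}[colorful Helly theorem]\label{thm:colorful}
Let $\cC$ be a $(d+1)$-colored family of convex sets in $\R^d$ in which any $d+1$ sets of distinct colors have a common point. Then $\bigcap\cC_i\neq\varnothing$ for some $i$.
\end{theorem}

Kim and Lew~\cite{KL24} unified two extensions of this theorem, found by Arocha et al.~\cite{ABBFM09} and by Montejano and Karasev~\cite{MK11}. We express their hypothesis as follows, with the convention that the empty family has intersection $\R^d$.

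\begin{definition}\label{def:condition}
Let $d,r,m,k$ be integers with $0\leq d<r$ and $1\leq m\leq k\leq\min\{m+d,r\}$, and let $\cC$ be an $r$-colored family of convex sets in $\R^d$. A \emph{test pair} $(\cA,\cB)$ consists of disjoint subfamilies of $\cC$ such that $|\cA|=d$, $|\cB|=\min\{m,|\cC|-d\}$, and $\cA\cup\cB$ has at least $k$ colors. We call $\cC$ a \emph{$(d,r,m,k)$-family} if
\[
S(\cA,\cB):=\Bigl(\bigcap\cA\Bigr)\cap\Bigl(\bigcup\cB\Bigr)
\]
is nonempty for every test pair.
\end{definition}

In the language of~\cite{Rao26}, this says that all subfamilies with $m+d$ members and at least $k$ colors are $d$-semi-intersecting or, when $|\cC|<m+d$, that $\cC$ itself is. Thus it is exactly the hypothesis of Theorem~1.7 in~\cite{Rao26}. For such a family, put
\[
s=r-k+1,\qquad K_I=\bigcap_{i\in I}\Bigl(\bigcap\cC_i\Bigr)\quad\text{for }I\subseteq[r].
\]

\begin{theorem}[Theorem~1.9 in~\cite{KL24}]\label{thm:KL}
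If $\cC$ is a $(d,r,m,k)$-family with $d\geq1$ and $|\cC|\geq m+d$, then $K_I\neq\varnothing$ for some $I\in\binom{[r]}{s}$.
\end{theorem}

Rao~\cite{Rao26} showed that the hypotheses of Theorems~\ref{thm:colorful} and~\ref{thm:KL} also control the dimensions of these intersections, where the empty set has dimension $-1$.

\begin{theorem}[Theorem~1.5 in~\cite{Rao26}]\label{thm:dim-colorful}
Every family as in Theorem~\ref{thm:colorful} satisfies $\sum_{i=1}^{d+1}\dim\bigl(\bigcap\cC_i\bigr)\geq0$.
\end{theorem}

\begin{theorem}[Theorem~1.7 in~\cite{Rao26}]\label{thm:main}
Let $\cC$ be a $(d,r,m,k)$-family. If $k=1$, then $\dim K_{[r]}\geq0$. If $k\geq2$, then
\[
\dim K_{I_1}+\dots+\dim K_{I_{d+1}}\geq0
\]
for some $d+1$ distinct sets $I_1,\dots,I_{d+1}\in\binom{[r]}{s}$.
\end{theorem}

Theorem~\ref{thm:dim-colorful} is the case $m=1$, $r=k=d+1$ of Theorem~\ref{thm:main}. Rao's proof of Theorem~\ref{thm:main} uses Zorn's lemma to find a minimal polytope inside which the hypothesis still holds, and then studies its vertices. When the polytope is not full-dimensional, the proof deletes colors, transfers the hypothesis to new parameters, and combines a hitting-set argument with induction on $d$. Rao also derives Theorem~\ref{thm:dim-colorful} from a homological lemma of Kalai and Meshulam~\cite{KM05}.

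We obtain Theorem~\ref{thm:main} by a short count from the next statement, which we prove directly. A \emph{flag} is a chain of affine subspaces $\varnothing=F_{-1}\subset F_0\subset\dots\subset F_d=\R^d$ with $\dim F_j=j$.

\begin{theorem}\label{thm:flag}
For every $(d,r,m,k)$-family and every flag in $\R^d$, there are $j\in\{0,\dots,d\}$ and a point $v\in F_j\setminus F_{j-1}$ that lies in all members of at least $\min\{r,s+d-j\}$ color classes.
\end{theorem}

The proof follows the standard argument for Theorem~\ref{thm:colorful}: take the lowest point of each relevant intersection, and consider the highest of these points. For this method, see~\cite{Weg75,Bar82} and Chapter~8 in~\cite{Mat02}. Ludwigson and Sober\'on~\cite{LS26} recently adapted it to an order on affine flats. The ingredient that appears to be new here is the choice of order. In ours, each $F_j$ precedes its complement, so Helly's theorem can be applied inside $F_j$, and this gains $d-j$ colors. When $j=d$, our count of colors is the one in Lemma~4.3 in~\cite{Rao26}; compare also the proof of Theorem~1.6 in~\cite{KL24}. Measuring $\dim K_I+1$ by affinely independent points is likewise used in the full-dimensional case of Rao's proof. We do not treat the topological variants in~\cite{Rao26}.

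Section~\ref{sec:prelim} describes the order. Theorem~\ref{thm:flag} is proved in Section~\ref{sec:flag}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

For $x\in\R^d$, put
\[
f(x)=(|x_d|,|x_{d-1}|,\dots,|x_1|).
\]
We compare values of $f$ lexicographically. On a nonempty compact set, $f$ attains a minimum: first minimize $|x_d|$, then $|x_{d-1}|$, and so on.

\begin{lemma}\label{lem:order}
If $z$ lies strictly between two distinct points $x$ and $y$, then $f(z)<\max\{f(x),f(y)\}$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index with $x_i\neq y_i$, and assume by symmetry that $|x_i|\geq|y_i|$. Then $|z_i|<|x_i|$, while $z$ and $x$ agree in all coordinates of larger index. Hence $f(z)<f(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flag}}\label{sec:flag}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
We may assume that $|\cC|\geq m+d$. Otherwise, replace $m$ by $|\cC|-d$; this preserves the test pairs and, as $r\leq|\cC|$, the inequalities in Definition~\ref{def:condition}. We may also assume that the sets are compact: pick a point in each $S(\cA,\cB)$, and shrink every member of $\cC$ to the convex hull of the picked points it contains. Choose affine coordinates in which $F_i=\{x:x_{i+1}=\dots=x_d=0\}$ for $0\leq i\leq d$.

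\smallskip
\noindent\emph{Step 1: the extremal point.}
Test pairs exist, since $k\leq\min\{m+d,r\}$. Choose a test pair $(\cA_0,\cB_0)$ for which the minimum of $f$ on $S(\cA_0,\cB_0)$ is largest. Let $v$ be a point where this minimum is attained, and let $B\in\cB_0$ contain $v$. Define $j$ by $v\in F_j\setminus F_{j-1}$, and put $h=d-j$.

The set $L=\{x:f(x)<f(v)\}$ is convex by Lemma~\ref{lem:order}, and it lies in $F_j$ because $f(v)$ begins with $h$ zeros. No point of $L$ belongs to all members of $\cA_0\cup\{B\}$. Apply Helly's theorem in $F_j$ to $L$ and the intersections of these members with $F_j$. It gives at most $j+1$ sets with no common point, and $L$ is among them because the others contain $v$. Adding members if necessary, we get $\cD\subseteq\cA_0\cup\{B\}$ with
\[
|\cD|=j,\qquad v\in\bigcap\cD,\qquad L\cap\bigcap\cD=\varnothing.
\]
It follows that
\begin{equation}\label{eq:forced}
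v\in S(\cA,\cB)\quad\text{for every test pair $(\cA,\cB)$ with $\cD\subseteq\cA$.}
\end{equation}
Indeed, by the choice of $(\cA_0,\cB_0)$, some $w\in S(\cA,\cB)\subseteq\bigcap\cD$ has $f(w)\leq f(v)$. If $w\neq v$, then Lemma~\ref{lem:order} puts the midpoint of $v$ and $w$ in $L\cap\bigcap\cD$, which is empty.

\smallskip
\noindent\emph{Step 2: counting colors.}
Call a color \emph{bad} if some set of that color misses $v$. Suppose that $v$ fails the conclusion, that is, at least $\max\{1,k-h\}$ colors are bad. Put $n=m$ if $h=0$, and $n=1$ if $h\geq1$. As $m\leq k$, there are at least $n$ bad colors. Choose a family $\cN$ of $n$ sets of distinct colors, all missing $v$, using as many colors absent from $\cD$ as possible. It is disjoint from $\cD$.

The family $\cD$ omits $m+h$ members of $\cA_0\cup\cB_0$, so it has at least $k-m-h$ colors. Now either $\cD\cup\cN$ has $n$ more colors than $\cD$, or it has every bad color and hence at least $k-h$ colors. Since $n\leq m$, in both cases it has at least $k-(m+h-n)$ colors. Add $m+h-n$ further members of $\cC$, taking a new color each time one is available. The resulting family has $d+m$ members and at least $k$ colors.

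If $h=0$, nothing was added, and we split this family into the test pair $(\cA,\cB)=(\cD,\cN)$. If $h\geq1$, then $|\cD\cup\cN|=j+1\leq d$, and we split it into a test pair with $\cD\cup\cN\subseteq\cA$. Either way $\cD\subseteq\cA$ and $v\notin S(\cA,\cB)$, contradicting~\eqref{eq:forced}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=1$, then $s=r$, and Theorem~\ref{thm:flag} with any flag gives a point of $K_{[r]}$. Let $k\geq2$. Then $1\leq s\leq r-1$, so $\binom rs\geq r\geq d+1$. It suffices to show that
\[
N:=\sum_{I\in\binom{[r]}{s}}(\dim K_I+1)\geq d+1.
\]
Indeed, the terms are nonnegative integers, so the $d+1$ largest of them are either all positive or add up to $N$. In both cases their sum is at least $d+1$, as the theorem requires.

Suppose that $N\leq d$. For each $I\in\binom{[r]}{s}$, choose $\dim K_I+1$ points that affinely span $K_I$. Concatenate these lists, keeping repetitions, into $q_1,\dots,q_N$. Build a flag from the bottom up so that $q_i\in F_{i-1}$ for all $i\in[N]$; this is possible because adding a point raises the dimension of an affine hull by at most one. Take $j$ and $v$ from Theorem~\ref{thm:flag}, and count the sets $I\in\binom{[r]}{s}$ with $v\in K_I$.

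The subspace $F_{j-1}$ contains every $q_i$ with $i\leq j$, but not $v$. So if $v\in K_I$, the list chosen for $I$ occupies at least one of the positions $j+1,\dots,d$. Different lists occupy disjoint positions, and therefore there are at most $d-j$ such sets $I$. By Theorem~\ref{thm:flag}, however, their number is at least
\[
\min\left\{\binom rs,\binom{s+d-j}{s}\right\}\geq d-j+1,
\]
where we used $\binom rs\geq d+1$ and $s\geq1$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{ABBFM09}

\bibitem[ABBFM09]{ABBFM09}
J.~L. Arocha, I.~B\'ar\'any, J.~Bracho, R.~Fabila, and L.~Montejano.
Very colorful theorems.
\emph{Discrete Comput. Geom.}, 42:142--154, 2009.

\bibitem[B\'ar82]{Bar82}
I.~B\'ar\'any.
A generalization of Carath\'eodory's theorem.
\emph{Discrete Math.}, 40:141--152, 1982.

\bibitem[Hel23]{Hel23}
E.~Helly.
\"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten.
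\emph{Jahresber. Deutsch. Math.-Verein.}, 32:175--176, 1923.

\bibitem[KL24]{KL24}
M.~Kim and A.~Lew.
Extensions of the colorful Helly theorem for $d$-collapsible and $d$-Leray complexes.
\emph{Forum Math. Sigma}, 12, 2024. arXiv:2305.12360.

\bibitem[KM05]{KM05}
G.~Kalai and R.~Meshulam.
A topological colorful Helly theorem.
\emph{Adv. Math.}, 191:305--311, 2005.

\bibitem[LS26]{LS26}
S.~Ludwigson and P.~Sober\'on.
Helly and Radon theorems for convex intersections containing $k$-flats.
arXiv:2608.27189, 2026.

\bibitem[Mat02]{Mat02}
J.~Matou\v{s}ek.
\emph{Lectures on Discrete Geometry}.
Graduate Texts in Mathematics 212. Springer, 2002.

\bibitem[MK11]{MK11}
L.~Montejano and R.~N. Karasev.
Topological transversals to a family of convex sets.
\emph{Discrete Comput. Geom.}, 46:283--300, 2011.

\bibitem[Rao26]{Rao26}
W.~Rao.
Dimensional colorful Helly theorems and topological variants.
arXiv:2609.36242, 2026.

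\bibitem[Weg75]{Weg75}
G.~Wegner.
$d$-collapsing and nerves of families of convex sets.
\emph{Arch. Math.}, 26:317--321, 1975.

\end{thebibliography}

\end{document}
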